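\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_{t}}
\newcommand{\Nm}[1]{\big\|\,#1\,\big\|}

\begin{document}

\title[Uniform energy bounds for the 3D DKG system]
{A short proof of the uniform energy bounds for the 3D Dirac--Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Li and Yuan proved that small solutions of the 3D Dirac--Klein-Gordon system with a massless scalar field have bounded vector field energies up to the top order. They treated a massless spinor, and a massive spinor with pseudoscalar coupling. We give shorter proofs of both results, after correcting the weights on the data in the second one.

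For the massless spinor, a conformal inversion reduces the whole theorem to local existence and a change of variables, with no bootstrap argument. For the massive spinor, a single identity for the wave operator yields the sharp decay of both fields, and the bootstrap involves only $L^2$ norms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model problems}
The Yukawa interaction between a spinor $\psi$ of mass $M$, with values in $\C^4$, and a real massless field $\phi$ is governed by the system
\begin{equation}\label{equ:DKG}
\left\{\begin{aligned}
&-i\gamma^{\mu}\partial_{\mu}\psi+M\psi=\phi V\psi,\\
&-\Box\phi=\bar\psi V\psi,
\end{aligned}\right.
\qquad (\psi,\phi,\pt\phi)_{|t=2}=(\psi_0,\phi_0,\phi_1),
\end{equation}
on $[2,\infty)\times\R^3$. Here $\Box=-\pt^2+\Delta$ and $\bar\psi=\psi^*\gamma^0$. The Dirac matrices satisfy
\begin{equation}\label{equ:gamma}
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2\eta^{\mu\nu}I_4,\qquad
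(\gamma^0)^*=\gamma^0,\qquad (\gamma^a)^*=-\gamma^a\quad(a=1,2,3),
\end{equation}
where $\eta=\mathrm{diag}(1,-1,-1,-1)$. The matrix $\gamma^5=i\gamma^0\gamma^1\gamma^2\gamma^3$ is Hermitian, has square $I_4$, and anticommutes with every $\gamma^\mu$. We consider two situations.

\smallskip
$\bullet$ \textbf{The massless case}: $M=0$, and $V=I_4$ or $V=i\gamma^5$. These are Cases I and II of \cite{DLY}.

\smallskip
$\bullet$ \textbf{The massive pseudoscalar case}: $M=1$ and $V=i\gamma^5$. This is Case III of \cite{DLY}.

\smallskip
In both situations $\phi$ decays only like $t^{-1}$ along the light cone, so a direct energy estimate allows the high-order energies to grow. Dong, Li and Yuan \cite{DLY} showed that they stay bounded in Cases I and III. Our purpose is to give simpler proofs of their two theorems.

\subsection{Main results}
We write $r=|x|$, and $\|\cdot\|$ for the $L^2(\R^3)$ norm at a fixed time. The families of vector fields $Z=\{\partial,H,\Omega\}$ and $\Gamma=\{\partial,H,\Omega,S\}$ are recalled in \S\ref{SS:Notation}. We set
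\[
\mathcal X^N=(\dot H^{N+1}\cap\dot H^1)\times(\dot H^N\cap L^2).
\]

\begin{theorem}\label{thm:massless}
Let $M=0$, $V\in\{I_4,i\gamma^5\}$, $N\ge3$ and $R\ge1$. There is $\epsilon_0>0$ with the following property. If the data are supported in $\{r\le R\}$ and
\begin{equation}\label{est:small}
\|\psi_0\|_{H^N}+\|\phi_0\|_{H^{N+1}}+\|\phi_1\|_{H^N}\le\epsilon<\epsilon_0,
\end{equation}
then \eqref{equ:DKG} has a global solution, and
\begin{gather}
|\psi|\lesssim\epsilon(t+r)^{-1}\langle t-r\rangle^{-2},\qquad
|\phi|\lesssim\epsilon(t+r)^{-1}\langle t-r\rangle^{-1},\label{est:point1}\\
\sup_{t\ge2}\sum_{|I|\le N}\left(\|\Gamma^I\psi\|+\|\partial\Gamma^I\phi\|\right)\lesssim\epsilon.\label{est:energy1}
\end{gather}
In addition, there is a free wave $\phi_\ell$ with data in $\mathcal X^N$ such that $(\phi-\phi_\ell,\pt\phi-\pt\phi_\ell)\to0$ in $\mathcal X^N$ as $t\to\infty$.
\end{theorem}

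\begin{remark}
This contains \cite[Theorem 1.1]{DLY}, where $V=I_4$, $N\ge7$, and the decay in $t-r$ is weaker. The constants depend on $R$, as they do in \cite{DLY}, where the support is normalized to the unit ball. This is unavoidable, since \eqref{est:small} is translation invariant and \eqref{est:energy1} is not.
\end{remark}

For the second result, define
\[
E_N(t)=\sum_{|I|\le N}\left(\|Z^I\psi\|+\|Z^I\phi\|+\|\partial Z^I\phi\|\right)+\sum_{|I|\le N-1}\|Z^IS\phi\|.
\]
The value $E_N(2)$ is determined by the data, the time derivatives being computed from the equations.

\begin{theorem}\label{thm:massive}
Let $M=1$, $V=i\gamma^5$ and $N\ge8$. There is $\varepsilon_0>0$ such that, if $E_N(2)\le\varepsilon<\varepsilon_0$, then \eqref{equ:DKG} has a global solution, and
\begin{gather}
|\psi|\lesssim\varepsilon(t+r)^{-\frac32},\qquad
|\phi|\lesssim\varepsilon(t+r)^{-1}\langle t-r\rangle^{-\frac12},\label{est:point2}\\
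\sup_{t\ge2}E_N(t)\lesssim\varepsilon.\label{est:energy2}
\end{gather}
In addition, there is a solution $(\psi_\ell,\phi_\ell)$ of the free system, with data in $H^{N-1}\times\mathcal X^N$, such that $(\psi-\psi_\ell,\phi-\phi_\ell,\pt\phi-\pt\phi_\ell)\to0$ in that space as $t\to\infty$.
\end{theorem}

\begin{remark}\label{re:data}
These conclusions contain those of \cite[Theorem 1.3]{DLY}, where $N\ge13$ and $\psi$ scatters in $H^{N-2}$. The hypothesis printed there has to be corrected. It puts the weight $\langle x\rangle^{k}$ on $\nabla^k\phi_1$ and the weight $\log(2+r)\langle x\rangle^{k+3/2}$ on $\nabla^k\psi_0$, and with these weights the asserted energy bound can fail already at $t=2$. Indeed, the following data are admissible for small $c>0$.
\begin{itemize}
\item Take $\psi_0=\phi_0=0$ and $\phi_1=c\langle x\rangle^{-2}$. Then $H_1\phi(2)=x_1\phi_1\notin L^2$.
\item Take $\phi_0=\phi_1=0$ and $\psi_0=c\langle x\rangle^{-4}e$, with $e$ a unit spinor. Then $H_1^3\psi(2)=x_1^3(-i\gamma^0)^3\psi_0+O(r^{-2})\notin L^2$.
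\end{itemize}
What the argument in \cite{DLY} actually uses is the smallness of the vector field norms at $t=2$; see the first display in the proof of Proposition 4.1 there. Those bounds imply $E_N(2)\lesssim\varepsilon$, which is why we take this as our hypothesis. An explicit sufficient condition for it is
\[
\|\langle x\rangle^N\psi_0\|_{H^N}+\sum_{k\le N+1}\|\langle x\rangle^k\nabla^k\phi_0\|+\sum_{k\le N}\|\langle x\rangle^{k+1}\nabla^k\phi_1\|\lesssim\varepsilon .
\]
\end{remark}

\subsection{Related results}
In the massless case, global existence goes back to Choquet-Bruhat \cite{Choquet}. It rests on the conformal method, for which we also refer to Choquet-Bruhat--Christodoulou \cite{CBC} and Christodoulou \cite{Christo}, and to Ginoux--M\"uller \cite{GM} for curved backgrounds. In the massive pseudoscalar case, global existence and decay are due to Bachelot \cite{Bache}. The uniform bounds at the top order were first obtained in \cite{DLY}, and we are not aware of another proof.

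For the other choices of masses and couplings, Zhang \cite{Zhang} treated a massive field $\phi$ uniformly in $M\in[0,1]$. The case $M=1$, $V=I_4$ with massless $\phi$ was left open in \cite{DLY}. Borges \cite{Borges} recently proved global existence and modified scattering for it.

\subsection{Key strategies}
The proof of the massless theorem in \cite{DLY} is a bootstrap argument. It combines ghost weights, a null decomposition of spinors, an auxiliary wave potential for $\psi$, $L^\infty$--$L^\infty$ estimates and a new weighted conformal energy estimate. We use none of these. As in the conformal method cited above, an inversion maps the support of the solution to a bounded set, where local existence is enough. The point we add is that the top-order energies on the flat slices $\{t=\mathrm{const}\}$ are controlled by the \emph{spacetime} Sobolev norms of the inverted fields. In the Dirac energy identity the conformal factors exactly cancel the Jacobian. In the wave energy estimate a factor $t^2-r^2$ is left over, and it gives integrability in time.

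\smallskip
In the massive case we keep two ingredients of \cite{DLY}: Bachelot's normal form \cite{Bache} with the classical conformal energy, and a ghost weight of Alinhac \cite{Alinhac01}. We no longer need Georgiev's Klein-Gordon estimate \cite{Geor}, the $L^\infty$--$L^\infty$ estimate for waves, or the null decomposition of spinors. Both decay rates come instead from the classical identity \eqref{equ:Casimir}, which expresses $\Box$ through $S$ and the Lorentz fields. For $\phi$, it controls $S^2$, so that the usual Klainerman--Sobolev inequality applies; this use of the equation is in the spirit of Klainerman--Sideris \cite{KS}. For $\psi$, it gives Klainerman's ODE along rays \cite{KlainKG} (see also \cite{LM}). We start this ODE near the cone, where the extra decay observed in \cite{Klain93} is available, and we treat the exterior by a one-dimensional maximum principle.

\subsection{Organization}
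Section~\ref{S:pre} collects the local theory and the linear estimates. Theorem~\ref{thm:massless} is proved in Section~\ref{S:massless}, which needs only \S\ref{SS:Notation} and \S\ref{SS:Local}. Theorem~\ref{thm:massive} is proved in Section~\ref{S:massive}.

\section{Preliminaries}\label{S:pre}

\subsection{Notations and conventions}\label{SS:Notation}
A point of $\R^{1+3}$ is written $X=(X^\mu)=(t,x_1,x_2,x_3)$. Greek indices are lowered with $\eta$, and repeated indices are summed. We set
\[
\rho=X^\mu X_\mu=t^2-r^2,\qquad \gamma(X)=X_\mu\gamma^\mu,\qquad D=\gamma^\mu\partial_\mu .
\]
By \eqref{equ:gamma}, $\gamma(X)^2=\rho$, $D^2=-\Box$ and $\overline{\gamma^\mu\chi}=\bar\chi\gamma^\mu$. Also $\bar\chi\chi$, $\bar\chi\gamma^\mu\chi$ and $i\bar\chi\gamma^5\chi$ are real for every spinor $\chi$.

Besides the translations $\partial_\mu$, we use
\[
H_a=x_a\pt+t\partial_a,\qquad \Omega_{ab}=x_a\partial_b-x_b\partial_a,\qquad S=t\pt+x_a\partial_a .
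\]
On spinors we also use the modified fields of \cite{Bache},
\[
\widehat H_a=H_a-\tfrac12\gamma^0\gamma^a,\qquad \widehat\Omega_{ab}=\Omega_{ab}-\tfrac12\gamma^a\gamma^b\quad(a<b),\qquad \widehat\partial=\partial,\qquad \widehat S=S.
\]
By \eqref{equ:gamma}, $\widehat H_a$ and $\widehat\Omega_{ab}$ commute with multiplication by $\gamma(X)$ and by $\gamma^5$, and
\begin{equation}\label{equ:comm}
[D,\widehat Z]=0,\qquad DS=(S+1)D,\qquad [\Box,Z]=0,\qquad \Box S=(S+2)\Box .
\end{equation}
The symbol $Z^I$ denotes a product of $|I|$ fields of the family $Z$, in any order, and similarly for $\widehat Z^I$, $\Gamma^I$, $\widehat\Gamma^I$. We put
\[
|f|_k=\sum_{|I|\le k}|Z^If| .
\]
Adding hats changes such sums only by a bounded factor. Moreover $[Z,\partial]$ is a constant combination of translations, and $[S,Z^I]$ is a constant multiple of $Z^I$. We use these facts and the Leibniz rule without comment. Implicit constants depend only on $N$, and on $R$ in Theorem~\ref{thm:massless}.

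\subsection{Local existence and energy estimates}\label{SS:Local}
For a compact interval $J$, let $\mathcal H^k(J)=\bigcap_{j=0}^kC^j(J;H^{k-j}(\R^3))$.

\begin{lemma}\label{le:local}
Let $N\ge3$, $|J|\le2$ and $t_0\in J$. If the data at time $t_0$ satisfy \eqref{est:small} with $\epsilon$ small, then the equations \eqref{equ:DKG} have a classical solution on $J\times\R^3$ with
\[
\|\psi\|_{\mathcal H^N(J)}+\|\phi\|_{\mathcal H^{N+1}(J)}\lesssim\epsilon .
\]
Two classical solutions with the same Cauchy data on the base of a solid light cone, forward or backward, agree in that cone. The same holds if $-i$ is replaced by $i$ in the Dirac operator.
\end{lemma}

\begin{proof}
Since $H^{N-j}\cdot H^{N-l}\subset H^{N-j-l}$ for $j+l\le N$, the space $\mathcal H^N(J)$ is an algebra. The linear Dirac and wave equations map the data and a source in $\mathcal H^N$ boundedly to $\mathcal H^N$ and $\mathcal H^{N+1}$, respectively. This follows from the energy inequality for the space derivatives and from the equation for the time derivatives. The contraction principle gives the solution, and $\psi\in C^1$, $\phi\in C^2$ by Sobolev embedding. Uniqueness follows from the energy inequality in a cone and Gronwall's lemma.
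\end{proof}

We recall the two basic energy relations:
\begin{align}
-iD\chi=G\quad&\Longrightarrow\quad \frac{\mathrm d}{\mathrm dt}\|\chi\|^2=-2\,\mathrm{Im}\int_{\R^3}\bar\chi G\dd x,\label{equ:charge}\\
-\Box u=F\quad&\Longrightarrow\quad \|\partial u(t)\|\le\|\partial u(2)\|+\int_2^t\|F\|\dd t'.\label{est:wave}
\end{align}
The free wave flow is isometric on $\mathcal X^N$, and the free Dirac flow is isometric on $H^k$. By Duhamel's formula, a wave with source in $L^1([2,\infty);H^N)$ therefore scatters in $\mathcal X^N$, and a spinor with source in $L^1([2,\infty);H^k)$ scatters in $H^k$.

\subsection{Basic estimates}
The remainder of this section is used only for Theorem~\ref{thm:massive}. Let $Q_{\mu\nu}(f,h)=\partial_\mu f\,\partial_\nu h-\partial_\nu f\,\partial_\mu h$. We begin with four classical inequalities.

\begin{lemma}[\cite{KlainWave,Sogge}]
For $t\ge2$, we have
\begin{align}
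\langle t-r\rangle|\partial f|&\lesssim|f|_1+|Sf|,\label{est:partial}\\
(t+r)|Q_{\mu\nu}(f,h)|_k&\lesssim\sum_{j+l\le k}|f|_{j+1}|h|_{l+1},\label{est:null}\\
\langle r\rangle|f|&\lesssim\Nm{|f|_2},\label{est:radial}\\
(t+r)\langle t-r\rangle^{\frac12}|f|&\lesssim\sum_{|I|\le2}\|\Gamma^If\|.\label{est:KS}
\end{align}
\end{lemma}

The next bound is a cruder form of the interior Sobolev inequality of \cite{Geor}. Any exponent below $\frac12$ in place of $\frac25$ would serve in the sequel.

\begin{lemma}
For $t\ge2$, we have
\begin{equation}\label{est:rough}
|f|\lesssim(t+r)^{-1}\langle t-r\rangle^{\frac25}\Nm{|f|_2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{est:radial}, it is enough to prove $|f(t,x)|\lesssim t^{-3/5}\Nm{|f|_2}$ when $r\le t^{3/5}$. Let $\ell=t^{2/5}$. The points $x'$ of the ball $B(x,\ell)$ satisfy $|x'|\le2t/\ell$. There the identity $t\partial_a=H_a-x'_a\pt$ gives $|\nabla f|\lesssim\ell^{-1}|f|_1$, and then
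\[
|\nabla^2f|\lesssim t^{-1}|f|_2+\ell^{-1}|\nabla\pt f|\lesssim\ell^{-2}|f|_2 .
\]
We conclude by the Sobolev inequality $|f(t,x)|\lesssim\ell^{-3/2}\sum_{k\le2}\ell^k\|\nabla^kf\|_{L^2(B(x,\ell))}$.
\end{proof}

Finally, expanding the squares gives the identity
\begin{equation}\label{equ:Casimir}
-\rho\,\Box=S^2+2S-\mathcal L,\qquad \mathcal L=\sum_aH_a^2-\sum_{a<b}\Omega_{ab}^2 .
\end{equation}

\subsection{Estimates for the linear wave and Klein-Gordon equations}
Let $\mathcal F(t,u)=\|u\|+\|Su\|+\|Hu\|+\|\Omega u\|$. The classical conformal energy estimate \cite[Theorem 6.11]{AlinhacBook} states that
\begin{equation}\label{est:conformal}
\mathcal F(t,u)\lesssim\mathcal F(2,u)+\int_2^t\|(t'+r)\Box u\|\dd t' .
\end{equation}
In the next two lemmas, $u$ solves $-\Box u+u=G$ on $[2,T]\times\R^3$, and the constants do not depend on $T$. In the proofs we may assume that $u$ is real and scalar. The first lemma is a form of Alinhac's ghost weight estimate \cite{Alinhac01}.

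\begin{lemma}
We have
\begin{equation}\label{est:ghost}
\big\|\langle t-r\rangle^{-\frac34}u\big\|_{L^2([2,T]\times\R^3)}\lesssim\|u(2)\|+\|\partial u(2)\|+\int_2^T\|G\|\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $e=|\partial u|^2+u^2$ and $w=\int_{-\infty}^{r-t}\langle z\rangle^{-3/2}\dd z$, so that $0<w\lesssim1$. Then
\[
\pt(we)-2\,\mathrm{div}(w\,\pt u\nabla u)+\langle t-r\rangle^{-\frac32}(e+2\,\pt u\,\partial_ru)=2wG\,\pt u .
\]
Since $e+2\,\pt u\,\partial_ru\ge u^2$, it suffices to integrate and to bound $\sup_t\|\pt u\|$ by the usual energy inequality.
\end{proof}

\begin{lemma}\label{le:KG}
Assume that $u\in\mathcal H^4([2,T])$, that $\Nm{|u|_4}\le K$ on $[2,T]$, and that
\[
|G|\le Kr^{-2}\quad\text{for } r\ge t/2,\qquad
|G|\le Bt^{-\frac52}(t-r)^{-\frac15}\quad\text{for } t-r\ge2 .
\]
Then $(t+r)^{3/2}|u|\lesssim K+B$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Near the cone. Let $H_r=(x_a/r)H_a=r\pt+t\partial_r$. We have
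\[
r^2\pt^2-t^2\partial_r^2=rH_r\pt-tH_r\partial_r,\qquad
\Delta=\partial_r^2+\frac2r\partial_r+\frac1{r^2}\sum_{a<b}\Omega_{ab}^2 .
\]
Put $\kappa=1-t^2/r^2$. Since $H_r(x/r)=0$, these identities give $|\Box u-\kappa\partial_r^2u|\lesssim r^{-1}|u|_2$ for $r\ge t/2$. By \eqref{est:radial}, $|u|_2\lesssim K\langle r\rangle^{-1}$, and so
\begin{equation}\label{est:elliptic}
|u-\kappa\partial_r^2u|\le C_1Kr^{-2}\qquad\text{for } r\ge t/2 .
\end{equation}
We claim that
\begin{equation}\label{est:strip}
|u|\lesssim Kt^{-2}\quad\text{and}\quad|Su|\lesssim Kt^{-1}\qquad\text{for } |t-r|\le2 .
\end{equation}
For $t\le4$ this follows from \eqref{est:radial}. For $t\ge4$ we have $r\ge t/2$ and $|\kappa|\lesssim r^{-1}$. The first bound then follows from \eqref{est:elliptic}, and the second from $S=H_r+(t-r)(\pt-\partial_r)$.

\smallskip
\textbf{Step 2.} Outside the cone. Fix $t$ and the direction $x/r$, and let $r\ge t$. Then $r\ge2$ and $0\le\kappa\le1$, so
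\[
(1-\kappa\partial_r^2)r^{-\frac32}\ge\Big(1-\frac{15}{4r^2}\Big)r^{-\frac32}\ge\frac1{16}r^{-\frac32}.
\]
By \eqref{est:elliptic}, the functions $w=16C_1Kr^{-3/2}\pm u$ satisfy $w\ge\kappa\partial_r^2w$. They also tend to $0$ as $r\to\infty$. At a minimum of $w$ over $[t,\infty)$ we have $\kappa\partial_r^2w\ge0$, because $\kappa$ vanishes at the endpoint. Hence $w$ has no negative minimum, and $|u|\le16C_1Kr^{-3/2}$.

\smallskip
\textbf{Step 3.} Inside the cone. Given a point with $t-r\ge2$, follow the ray joining it to the origin, back to the point where $t-r=2$. This segment lies in $[2,T]\times\R^3$. Parametrize it by $s=\sqrt\rho$, and put $q=t-r$ and $v=t^{3/2}u$. Along the segment, $t/s$ and $q/s$ are constant, $s^2\sim tq$, and $S=s\frac{\mathrm d}{\mathrm ds}$. Thus $s^2v''=t^{3/2}(S^2+2S+\frac34)u$, and \eqref{equ:Casimir} becomes
\[
v''+v=h,\qquad h=t^{\frac32}\Big(s^{-2}\big(\mathcal L+\tfrac34\big)u+G\Big).
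\]
At the starting point $s^2\sim t$, so \eqref{est:strip} gives $|v|+|v'|\lesssim K$. By \eqref{est:rough}, $|u|_2\lesssim Kt^{-1}q^{2/5}$, and therefore
\[
s|h|\lesssim tq^{-\frac12}|u|_2+t^2q^{\frac12}|G|\lesssim Kq^{-\frac1{10}}+Bq^{-\frac15}.
\]
Since $\mathrm ds/s=\mathrm dq/q$ and $q\ge2$, we get $\int|h|\dd s\lesssim K+B$. Hence $|v|\lesssim K+B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:massless}}\label{S:massless}

The equations are invariant under
\[
(\psi,\phi)\mapsto(R^{\frac32}\psi,R\phi)\big(2+R(t-2),Rx\big),
\]
and this change of coordinates preserves the linear span of the fields $\Gamma$. So we may assume that $R=1$. We set
\[
\mathcal K=\{t\ge2,\ r\le t-1\},\qquad \mathcal I=\{t>r\}.
\]

\subsection{The conformal inversion}
For $X\in\mathcal I$, let
\[
Y=(\tau,y)=X/\rho .
\]
This is an involution of $\mathcal I$, with $Y^\mu Y_\mu=\rho^{-1}$ and
\begin{equation}\label{equ:Jac}
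\partial_\mu Y^\nu=\rho^{-1}\delta^\nu_\mu-2Y_\mu Y^\nu,\qquad \mathrm dY=\rho^{-4}\dd X .
\end{equation}
The matrix $\rho\,\partial_\mu Y^\nu$ is the Lorentz reflection which reverses $X$. So the inversion is conformal and reverses the time orientation. In particular, it maps the causal past of $X$ in $\mathcal I$ onto the causal future of $Y$. On $\mathcal K$ we have
\begin{equation}\label{est:K}
\rho\ge2t-1\ge t,\qquad |y|<\tau\le\frac t{2t-1}\le\frac23 .
\end{equation}
Thus the image $\mathcal B$ of $\mathcal K$ is bounded.

Let $\sigma=1$ if $V=I_4$ and $\sigma=-1$ if $V=i\gamma^5$, so that $V\gamma(X)=\sigma\gamma(X)V$. The Kelvin transform $(\Psi,\Phi)$ of $(\psi,\phi)$ is defined by
\begin{equation}\label{equ:Kelvin}
\psi(X)=\rho^{-2}\gamma(X)\Psi(Y),\qquad \phi(X)=\sigma\rho^{-1}\Phi(Y).
\end{equation}
The first lemma is the well-known conformal invariance of the system.

\begin{lemma}\label{le:inv}
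We have
\begin{equation}\label{equ:cov}
D\psi=-\rho^{-3}\gamma(X)(D\Psi)(Y),\qquad \Box\phi=\sigma\rho^{-3}(\Box\Phi)(Y).
\end{equation}
Consequently, $(\psi,\phi)$ solves the equations \eqref{equ:DKG} with $M=0$ if and only if
\begin{equation}\label{equ:inverted}
iD\Psi=\Phi V\Psi,\qquad -\Box\Phi=\bar\Psi V\Psi .
\end{equation}
\end{lemma}

\begin{proof}
First, $D(\rho^{-2}\gamma(X))=-4\rho^{-3}\gamma(X)^2+4\rho^{-2}=0$. By \eqref{equ:Jac} and \eqref{equ:gamma},
\[
D\psi=\rho^{-3}\big(\gamma^\nu\gamma(X)-2X^\nu\big)(\partial_\nu\Psi)(Y)=-\rho^{-3}\gamma(X)\gamma^\nu(\partial_\nu\Psi)(Y).
\]
Next, $\Phi\mapsto\Box(\rho^{-1}\Phi(Y))$ is a second-order operator with principal part $\rho^{-3}\Box$, by \eqref{equ:Jac}. It annihilates $1$ and each $Y^\nu$, because $\Box\rho^{-1}=0$ and $\rho^{-1}Y^\nu=-\frac12\partial^\nu\rho^{-1}$. So it has no lower-order terms, which proves \eqref{equ:cov}. Finally,
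\[
\phi V\psi=\rho^{-3}\gamma(X)(\Phi V\Psi)(Y),\qquad \bar\psi V\psi=\sigma\rho^{-3}(\bar\Psi V\Psi)(Y),
\]
and \eqref{equ:inverted} follows.
\end{proof}

The second lemma says that the vector fields become regular after the inversion.

\begin{lemma}\label{le:fields}
For each integer $k$ and each field $\Gamma$, there are first-order differential operators $\Lambda$ and $\widehat\Lambda$ in $Y$, with polynomial coefficients, such that
\[
\Gamma\big(\rho^{-k}f(Y)\big)=\rho^{-k}(\Lambda f)(Y),\qquad
\widehat\Gamma\big(\rho^{-k}\gamma(X)g(Y)\big)=\rho^{-k}\gamma(X)(\widehat\Lambda g)(Y)
\]
for all scalar functions $f$ and all spinors $g$.
\end{lemma}

\begin{proof}
The fields $H_a$ and $\Omega_{ab}$ annihilate $\rho$ and commute with the inversion, and their modified versions commute with $\gamma(X)$. For $S$, use $S\rho=2\rho$, $S\gamma(X)=\gamma(X)$ and $SY=-Y$. For $\partial_\mu$, use \eqref{equ:Jac} with $\rho^{-1}=Y^\nu Y_\nu$, together with
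\[
\partial_\mu\rho=2\rho Y_\mu,\qquad \partial_\mu\gamma(X)=\gamma_\mu=\gamma(X)\gamma(Y)\gamma_\mu .\qedhere
\]
\end{proof}

\subsection{Construction of the solution}

\begin{proposition}\label{pro:main1}
For $\epsilon$ small, \eqref{equ:DKG} has a global solution supported in $\mathcal K$. On $\mathcal K$ it is given by \eqref{equ:Kelvin}, where $(\Psi,\Phi)$ solves \eqref{equ:inverted} on $[0,1]\times\R^3$ and
\begin{equation}\label{est:PsiPhi}
\|\Psi\|_{\mathcal H^N([0,1])}+\|\Phi\|_{\mathcal H^{N+1}([0,1])}\lesssim\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The local solution. Lemma~\ref{le:local} gives a solution $(\psi^0,\phi^0)$ on $[1,3]\times\R^3$, which vanishes for $r>1+|t-2|$. Extended by zero, it is a classical solution on
\[
\mathcal U=\{1\le t<3\}\cup\{t\ge3,\ r>t-1\}.
\]
With each of its points, $\mathcal U$ contains the causal past of that point in $\{t\ge1\}$. Let $(\Psi^0,\Phi^0)$ be the Kelvin transform of this solution, defined on the image of $\mathcal U\cap\mathcal I$.

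\smallskip
\textbf{Step 2.} Data for the inverted system. Let $X\in\mathcal I$ with $\frac23\le\tau\le1$. Then $t\ge1/\tau\ge1$ and $\rho=t/\tau\ge1$. If $t>2$, then $r>t-1$ by \eqref{est:K}, and $(\psi^0,\phi^0)$ vanishes at $X$. So all these points belong to $\mathcal U$, and those in the support of $(\psi^0,\phi^0)$ lie in the compact set $\{X\in\mathcal I:t\le2,\ \rho\ge1\}$.

On this compact set the Kelvin transform is bounded on spacetime Sobolev spaces. Hence $(\Psi^0,\Phi^0)$, extended by zero to $|y|\ge\tau$, has norm $O(\epsilon)$ in $(H^N\times H^{N+1})([\frac23,1]\times\R^3)$. By Fubini's theorem, there is $\tau_0\in(\frac23,1)$ with
\[
\|\Psi^0(\tau_0)\|_{H^N}+\|\Phi^0(\tau_0)\|_{H^{N+1}}+\|\partial_\tau\Phi^0(\tau_0)\|_{H^N}\lesssim\epsilon .
\]
With these data at $\tau=\tau_0$, Lemma~\ref{le:local} gives a solution $(\Psi,\Phi)$ of \eqref{equ:inverted} on $[0,1]\times\R^3$ which satisfies \eqref{est:PsiPhi}.

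\smallskip
\textbf{Step 3.} Conclusion. By Lemma~\ref{le:inv}, the formulas \eqref{equ:Kelvin} define a solution on $\mathcal V=\{X\in\mathcal I:\tau<\tau_0\}$, and $\mathcal V\supset\mathcal K$ by \eqref{est:K}. Let $X\in\mathcal U\cap\mathcal V$. The solid cone with vertex $Y$ and base in $\{\tau=\tau_0\}$ is the image of a subset of the causal past of $X$ on which $t\ge1/\tau_0>1$. This subset lies in $\mathcal U$. By uniqueness in the cone, $(\Psi,\Phi)=(\Psi^0,\Phi^0)$ at $Y$.

The two solutions therefore agree on $\mathcal U\cap\mathcal V$. Since $\mathcal U\cup\mathcal V$ contains $\{t\ge2\}$, together they form a global solution of \eqref{equ:DKG}. For $t\ge2$ it vanishes outside $\mathcal K$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:massless}}
\textbf{Step 1.} Pointwise decay. By \eqref{est:PsiPhi}, $|\Psi|+|\Phi|\lesssim\epsilon$. The matrix $\gamma(X)$ has norm at most $t+r$, and $\rho=(t+r)(t-r)$ with $t-r\ge1$ on $\mathcal K$. Thus \eqref{est:point1} follows from \eqref{equ:Kelvin}.

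\smallskip
\textbf{Step 2.} The commuted equations. Since $\mathcal H^N$ is an algebra, $\Phi V\Psi$ and $\bar\Psi V\Psi$ have norm $O(\epsilon^2)$ in $H^N([0,1]\times\R^3)$. Let $|I|\le N$. By \eqref{equ:comm} and Lemmas~\ref{le:inv}--\ref{le:fields}, on $\mathcal K$ we have
\[
\widehat\Gamma^I\psi=\rho^{-2}\gamma(X)\Psi_I(Y),\quad
-iD\widehat\Gamma^I\psi=\rho^{-3}\gamma(X)g_I(Y),\quad
-\Box\Gamma^I\phi=\rho^{-3}f_I(Y).
\]
Here $\Psi_I$, $g_I$ and $f_I$ are obtained from $\Psi$, $\Phi V\Psi$ and $\bar\Psi V\Psi$ by operators of order at most $N$ with polynomial coefficients. As $\mathcal B$ is bounded,
\[
\|\Psi_I\|_{L^2(\mathcal B)}\lesssim\epsilon,\qquad \|g_I\|_{L^2(\mathcal B)}+\|f_I\|_{L^2(\mathcal B)}\lesssim\epsilon^2 .
\]
In particular, the commuted sources are in $L^2$ on bounded time intervals, so \eqref{equ:charge} and \eqref{est:wave} apply. By Lemma~\ref{le:local} and the compact support, $\|\widehat\Gamma^I\psi\|+\|\partial\Gamma^I\phi\|\lesssim\epsilon$ at $t=2$.

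\smallskip
\textbf{Step 3.} Energy of $\psi$. We have $\overline{\gamma(X)\Psi_I}\,\gamma(X)g_I=\rho\,\bar\Psi_Ig_I$. Hence, by \eqref{equ:Jac},
\[
\int_{\mathcal K}\Big|\overline{\widehat\Gamma^I\psi}\;D\widehat\Gamma^I\psi\Big|\dd X
=\int_{\mathcal K}|\bar\Psi_Ig_I|(Y)\,\rho^{-4}\dd X
=\int_{\mathcal B}|\bar\Psi_Ig_I|\dd Y\lesssim\epsilon^3 .
\]
It follows from \eqref{equ:charge} that $\|\widehat\Gamma^I\psi(t)\|\lesssim\epsilon$ for all $t\ge2$.

\smallskip
\textbf{Step 4.} Energy and scattering of $\phi$. Since $t\le\rho$ on $\mathcal K$,
\[
\int_2^\infty t^2\|\Box\Gamma^I\phi\|^2\dd t\le\int_{\mathcal K}|f_I(Y)|^2\rho^{-4}\dd X=\|f_I\|^2_{L^2(\mathcal B)}\lesssim\epsilon^4 .
\]
By the Cauchy--Schwarz inequality, $\int_2^\infty\|\Box\Gamma^I\phi\|\dd t\lesssim\epsilon^2$. With \eqref{est:wave} and Step 3, this proves \eqref{est:energy1}. It also shows that $\Box\phi\in L^1([2,\infty);H^N)$, so $\phi$ scatters in $\mathcal X^N$. \qed

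\section{Proof of Theorem~\ref{thm:massive}}\label{S:massive}

In this section $M=1$, $V=i\gamma^5$ and $N\ge8$. We write $P=i\bar\psi\gamma^5\psi$, so that the system reads
\begin{equation}\label{equ:DKG2}
D\psi=-i\psi-\phi\gamma^5\psi,\qquad -\Box\phi=P .
\end{equation}

\subsection{Bootstrap assumption}
For a solution on $[2,T]$, let
\[
A=A(T)=\sup_{2\le t\le T}E_N(t)+\big\|\langle t-r\rangle^{-\frac34}|\psi|_{N-1}\big\|_{L^2([2,T]\times\R^3)} .
\]
The theorem will follow from the next estimate.

\begin{proposition}\label{pro:main2}
There are $A_0\in(0,1]$ and $C\ge1$, independent of $T$, such that $A\le A_0$ implies $A\le C(\varepsilon+A^2)$.
\end{proposition}

Until the end of its proof, we assume that $A\le A_0$ and work on $[2,T]\times\R^3$.

\subsection{Key estimates for $(\psi,\phi)$}
We first derive second-order equations. The equation for $\tilde\phi$ below is Bachelot's normal form, in which the quartic terms of \cite[Section 4.2]{DLY} cancel.

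\begin{lemma}[\cite{Bache}]
Let $\tilde\phi=\phi+\frac14P$. Then
\begin{align}
-\Box\psi+\psi&=G:=-(\partial_\mu\phi)\gamma^\mu\gamma^5\psi-\phi^2\psi,\label{equ:KG}\\
-\Box\tilde\phi&=F:=-\phi\bar\psi\psi-\tfrac12Q,\label{equ:normal}
\end{align}
where $Q$ is a constant linear combination of the forms $Q_{\mu\nu}(\psi_j^*,\psi_k)$ in the components of $\psi$.
\end{lemma}

\begin{proof}
Applying $D$ to the first equation of \eqref{equ:DKG2} gives
\[
-\Box\psi=-iD\psi-(\partial_\mu\phi)\gamma^\mu\gamma^5\psi+\phi\gamma^5D\psi ,
\]
and substituting for $D\psi$ yields \eqref{equ:KG}.

Consider the Hermitian form $\beta(\chi,\chi')=i\bar\chi\gamma^5\chi'$. It satisfies $\beta(\psi,\psi)=P$ and $\beta(\gamma^\mu\chi,\chi')=-\beta(\chi,\gamma^\mu\chi')$. By \eqref{equ:gamma},
\[
\beta(D\psi,D\psi)=-\beta(\partial_\mu\psi,\partial^\mu\psi)-Q,\qquad
Q:=\sum_{\mu\ne\nu}\beta(\partial_\mu\psi,\gamma^\mu\gamma^\nu\partial_\nu\psi).
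\]
This $Q$ has the stated form, since $\gamma^\mu\gamma^\nu=-\gamma^\nu\gamma^\mu$ for $\mu\ne\nu$. On the other hand, $\beta(i\psi,\gamma^5\psi)=\bar\psi\psi$ and $\beta(\gamma^5\psi,\gamma^5\psi)=-P$, so \eqref{equ:DKG2} gives
\[
\beta(D\psi,D\psi)=(1-\phi^2)P+2\phi\bar\psi\psi .
\]
Since $\beta(\psi,\gamma^\mu\gamma^5\psi)=-i\bar\psi\gamma^\mu\psi$ is imaginary, \eqref{equ:KG} gives $\mathrm{Re}\,\beta(\psi,-\Box\psi)=-(1+\phi^2)P$. Altogether,
\[
-\Box P=2\,\mathrm{Re}\,\beta(\psi,-\Box\psi)+2\beta(\partial_\mu\psi,\partial^\mu\psi)=-4P-4\phi\bar\psi\psi-2Q,
\]
and \eqref{equ:normal} follows.
\end{proof}

Second, we deduce the sharp decay of $\psi$ from the $L^2$ bounds.

\begin{lemma}
If $A_0$ is small enough, then
\begin{equation}\label{est:psi}
|\psi|_{N-4}\lesssim A(t+r)^{-\frac32}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|G|_{N-4}\lesssim(|\partial\phi|_{N-4}+|\phi|_{N-4}^2)|\psi|_{N-4}$. For $r\ge t/2$, this is $O(A^2r^{-2})$ by \eqref{est:radial}. For $q=t-r\ge2$, the bounds \eqref{est:partial} and \eqref{est:rough} give
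\begin{gather*}
|\partial\phi|_{N-4}\lesssim q^{-1}\big(|\phi|_{N-3}+|S\phi|_{N-4}\big)\lesssim At^{-1}q^{-\frac35},\\
|\phi|_{N-4}^2\lesssim A^2t^{-2}q^{\frac45}\le At^{-1}q^{-\frac15}.
\end{gather*}
Let $m$ be the supremum of $t^{3/2}|\psi|_{N-4}$ over the compact set $\{t\le T,\ t-r\ge2\}$; it is finite. We apply Lemma~\ref{le:KG} to $u=Z^I\psi$ for $|I|\le N-4$, with $K\lesssim A$ and $B\lesssim Am$. This gives
\[
(t+r)^{\frac32}|\psi|_{N-4}\lesssim A+Am .
\]
For $A_0$ small it follows that $m\lesssim A$, and then \eqref{est:psi} holds.
\end{proof}

Since $N\ge8$, whenever $j+l\le N+1$ one of $j,l$ is at most $N-4$. So \eqref{est:psi} and \eqref{est:null} imply
\begin{equation}\label{est:PQ}
|P|_N\lesssim A(t+r)^{-\frac32}|\psi|_N,\qquad |Q|_{N-1}\lesssim A(t+r)^{-\frac52}|\psi|_N .
\end{equation}
As $|SP|_{N-1}\lesssim(t+r)|P|_N$, the fields $\phi$ and $\tilde\phi$ differ only by a quadratic error:
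\begin{equation}\label{est:diff}
\Nm{|\tilde\phi-\phi|_N}+\Nm{|S(\tilde\phi-\phi)|_{N-1}}\lesssim A^2 .
\end{equation}

Third, we deduce the sharp decay of $\phi$.

\begin{lemma}
We have
\begin{equation}\label{est:phi}
|\phi|_{N-4}\lesssim A(t+r)^{-1}\langle t-r\rangle^{-\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{est:psi}, $|\phi\bar\psi\psi|_{N-4}\lesssim A^2(t+r)^{-3}|\phi|_{N-4}$. Together with \eqref{est:PQ} and $|\rho|\le(t+r)^2$, this gives $\Nm{\rho|F|_{N-4}}\lesssim A^2$. Let $u=Z^I\tilde\phi$ with $|I|\le N-4$. By \eqref{est:diff}, $\Nm{|u|_2}+\Nm{|Su|_1}\lesssim A$. By \eqref{equ:Casimir} and \eqref{equ:normal},
\[
\|S^2u\|=\big\|\mathcal Lu-2Su+\rho Z^IF\big\|\lesssim A .
\]
Thus $\sum_{|J|\le2}\|\Gamma^Ju\|\lesssim A$, and \eqref{est:KS} gives \eqref{est:phi} with $\tilde\phi$ in place of $\phi$. Finally, $|\tilde\phi-\phi|_{N-4}\lesssim A^2(t+r)^{-3}$ by \eqref{est:psi}.
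\end{proof}

Last, one product estimate covers all the error terms in the equations for $\psi$.

\begin{lemma}
If $j+l\le N$ and $l\le N-1$, then
\begin{equation}\label{est:product}
\int_2^T\Nm{|\phi|_j|\psi|_l}\dd t\lesssim A^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $l\le N-4$, the integrand is $O(A^2t^{-3/2})$ by \eqref{est:psi}. Otherwise $j\le3$, and \eqref{est:phi} gives $|\phi|_j\lesssim At^{-3/4}\langle t-r\rangle^{-3/4}$. We conclude by the Cauchy--Schwarz inequality in $t$ and the definition of $A$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:massive}}

\begin{proof}[Proof of Proposition~\ref{pro:main2}]
\textbf{Step 1.} Bounds for $\psi$. Let $\chi=\widehat Z^I\psi$ with $|I|\le N$. By \eqref{equ:comm},
\[
-iD\chi=-\chi+i\phi\gamma^5\chi+R_I,\qquad |R_I|\lesssim\sum_{\substack{j+l\le N\\ l\le N-1}}|\phi|_j|\psi|_l .
\]
The first two terms do not contribute to \eqref{equ:charge}, because $\bar\chi\chi$ and $i\bar\chi\gamma^5\chi$ are real. Hence, by \eqref{est:product},
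\[
\|\chi(t)\|\le\|\chi(2)\|+\int_2^T\|R_I\|\dd t\lesssim\varepsilon+A^2 .
\]
By \eqref{est:phi}, $|\phi^2|_j\lesssim|\phi|_j$ for $j\le N$. So $|G|_{N-1}$ obeys the same pointwise bound as $R_I$. Applying \eqref{est:ghost} to $Z^I\psi$ for $|I|\le N-1$, we obtain
\[
\big\|\langle t-r\rangle^{-\frac34}|\psi|_{N-1}\big\|_{L^2([2,T]\times\R^3)}\lesssim\varepsilon+A^2 .
\]

\textbf{Step 2.} Bounds for $\phi$. By \eqref{est:PQ}, $\Nm{|P|_N}\lesssim A^2t^{-3/2}$. So \eqref{est:wave} gives
\[
\sum_{|I|\le N}\|\partial Z^I\phi\|\lesssim\varepsilon+A^2 .
\]
In each term of $|\phi\bar\psi\psi|_{N-1}$, at least two factors carry at most $N-4$ vector fields. Hence \eqref{est:psi}, \eqref{est:phi} and \eqref{est:PQ} give
\[
|F|_{N-1}\lesssim A(t+r)^{-\frac52}\big(|\psi|_N+|\phi|_N\big),\qquad\text{so}\qquad \Nm{(t+r)|F|_{N-1}}\lesssim A^2t^{-\frac32}.
\]
We apply \eqref{est:conformal} to $Z^I\tilde\phi$ for $|I|\le N-1$, and use \eqref{est:diff} at the times $2$ and $t$. This yields
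\[
\sum_{|I|\le N-1}\mathcal F(t,Z^I\phi)\lesssim\varepsilon+A^2 .
\]
Every term in $A$ has now been bounded by a constant times $\varepsilon+A^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:massive}]
The quantity $E_N(t)$ controls the $H^N\times H^{N+1}\times H^N$ norm of $(\psi,\phi,\pt\phi)(t)$. So the solution can be continued by Lemma~\ref{le:local} as long as $E_N$ is small.

The weighted norms propagate locally in time in the usual way. The energy inequalities for the commuted equations on the cones $\{r\le L-t\}$, with Sobolev's inequality on balls, bound the first sum in $E_N$ for a short further time, uniformly in $L$. Letting $L\to\infty$, we find that the commuted sources are in $L^\infty_tL^2_x$, so this sum is finite and continuous. The identity $\pt S=\partial_aH_a-t\Box-2\pt$ gives the same for the second sum. Thus $A(T)$ is continuous in $T$, and $A(2)\le\varepsilon$.

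Choose $\varepsilon_0$ so small that $3C\varepsilon_0\le A_0$, $9C^2\varepsilon_0\le1$, and Lemma~\ref{le:local} applies whenever $E_N\le3C\varepsilon_0$. By Proposition~\ref{pro:main2}, $A\le3C\varepsilon$ implies $A\le2C\varepsilon$. By continuity, the solution is global and $A(T)\le2C\varepsilon$ for every $T$. This proves \eqref{est:energy2}, and \eqref{est:point2} follows from \eqref{est:psi} and \eqref{est:phi}.

Finally, \eqref{est:product} and \eqref{est:PQ} give
\[
\int_2^\infty\big(\|\phi\gamma^5\psi\|_{H^{N-1}}+\|P\|_{H^N}\big)\dd t\lesssim\varepsilon^2 .
\]
As noted in \S\ref{SS:Local}, this implies scattering in $H^{N-1}\times\mathcal X^N$.
\end{proof}

\end{document}
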